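# Optimal Rounding for Geometric Packing with Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a hypergraph with weights on its vertices and capacities on its hyperedges, we want a heaviest set of vertices that respects every capacity. Ene, Har-Peled and Raichel gave an $O(\gamma^{1/\nu})$-approximation, where $\nu$ is the minimum capacity and $\gamma$ bounds the growth of the hypergraph. We give a $\bigl(1+O(\sqrt{\lambda/\nu}+\lambda/\nu)\bigr)$-approximation, where $\lambda$ is a growth parameter defined for every hypergraph. Under their hypothesis the ratio is $1+O(\sqrt{(\log\gamma)/\nu})$ as soon as $\nu\ge\log\gamma$. For weighted pseudo-disks it is $1+O(1/\sqrt{\nu})$. We prove a matching integrality gap for all growth rates and capacities, and matching hardness of approximation whenever $\nu\ge\log\log\lambda$.

## 1 Introduction

**Motivation.** Suppose that we choose among weighted regions in the plane, and each of several given points tolerates only a certain number of regions covering it. This is the problem PackRegions. In the dual problem, PackPoints, we choose weighted points and the regions have capacities. Large capacities should make both problems easy, since rounding errors become small compared with the capacities. We determine how easy they become.

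**Hypergraph framework.** Both problems are instances of HGraphPacking. Its input is a hypergraph $G=(V,E)$ with weights $w_v\ge0$ and positive integer capacities $c_f$. The task is to find a heaviest $Y\subseteq V$ with $|f\cap Y|\le c_f$ for all $f\in E$. Write $\nu$ for the minimum capacity, and $\mathcal E\le|V|$ for the sum of the variables in an optimal solution of the natural LP.

A *trace* on $X\subseteq V$ is a set $f\cap X$ with $f\in E$. Let $N_j(X)$ be the number of distinct traces of size $j$. The main theorem of Ene, Har-Peled and Raichel [EHR17] assumes, along with a regularity condition, that
$$N_{k+1}(X)\le 2^{O(k)}\,|X|\,\gamma(|X|)\qquad\text{for all }k\text{ and }X, \tag{1}$$
where $\gamma$ is non-decreasing. It gives an $O(\gamma(\mathcal E)^{1/\nu})$-approximation. This guarantee stops improving at a constant, however large the capacities are.

For an arbitrary hypergraph, define
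$$\gamma_k(t)=\max_{1\le|X|\le t}\frac{N_{k+1}(X)}{|X|},\qquad \lambda_k(t)=k\cdot\max\bigl(1,\gamma_k(t)\bigr)^{1/k},\qquad \lambda=\min_{1\le k\le\nu}\lambda_k(\mathcal E).$$
(An empty maximum is $0$.) For example, if every subset of $m$ vertices is a hyperedge, then $\lambda_k(m)=\Theta(m)$ for all $k<m$.

### Our results

- **Main result.** Every instance can be approximated in randomized polynomial time within
$$1+O\Bigl(\sqrt{\lambda/\nu}+\lambda/\nu\Bigr)$$
of the LP value (Theorem 4.6). Taking $k=\nu$ gives the ratio of [EHR17] from a bound on traces of a single size. Under (1), taking $k\approx\log\gamma$ gives $1+O(\sqrt{(\log\gamma)/\nu})$ for $\nu\ge\log\gamma$.

- **Geometric instances.** The $O(1)$ ratios of [EHR17] for pseudo-disks, fat triangles of similar size, halfspaces in $\mathbb R^3$, and points in disks all become $1+O(1/\sqrt\nu)$. For $n$ points in axis-parallel rectangles we get $1+O(\sqrt{(\log\log n)/\nu})$, once $\nu$ exceeds a constant times $\log\log n$.

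- **Integrality gap.** Prescribe any non-decreasing bounds on $\gamma_1,\gamma_2,\dots$ (above an absolute constant), and any $\nu$. The worst integrality gap is then $1+\Theta(\sqrt{\lambda/\nu}+\lambda/\nu)$ (Theorem 6.3).

- **Hardness.** For $22\le\lambda\le\nu$, a ratio of $1+c\sqrt{\lambda/\nu}$ is NP-hard to achieve, where $c>0$ is an absolute constant. For large $\Delta=\lambda/\nu$, a ratio of $c\Delta/\log^{2/\nu}\Delta$ is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem 6.5).

**Main technical contribution.** We use two new tools. The first is a Kruskal–Katona theorem for traces: $\lambda_r=O(\lambda_k+r)$ for all $r\ge k$. It removes the growth hypothesis. The second is a rounding theorem that retains a $1-\varepsilon$ fraction of every LP variable and increases the load of every hyperedge by only $O(\lambda/\varepsilon)$. The error contains no logarithm of the instance size, the capacity, or $1/\varepsilon$.

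**Previous work.** Chan and Har-Peled [CH12] handled unit capacities, and [EHR17] extended their method. Bhore, Chan and Manurangsi [BCM26] note that for unit capacities only traces of size two matter. Ackerman, Keszegh and Pálvölgyi [AKP21] showed that $\gamma_1=O(1)$ implies bounded VC dimension and polynomial growth. Section 3 refines this idea quantitatively, using the entropy proof of the Kruskal–Katona theorem by Chao and Yu [CY23].

Independent rounding gives ratios near $1$ when $\nu$ is large compared with $\log|E|$ [RT87]. For unweighted pseudo-disks with *bounded* capacities, local search gives a PTAS [BGRR18]. For covering problems, quasi-uniform sampling [Var10, CGKS12, BP12] repeatedly halves a fractional solution along a degeneracy ordering. Raman and Ray [RR22] obtain a $(2+\varepsilon)$-approximation for unweighted multi-cover with non-piercing regions.

Our rounding borrows the outline of quasi-uniform sampling. It also uses Beck's idea of partial coloring, bit-by-bit rounding [LSV86], Dudley's chaining, and a sampling argument in the spirit of the shallow packing lemma [DEG16]. Our main lower bound builds on the tree hypergraphs of Pach, Tardos and Tóth [PTT07].

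**Organization.** Section 2 fixes notation. Section 3 proves the theorem on traces, and Section 4 gives the algorithm. Applications are in Section 5 and lower bounds in Section 6.

## 2 Preliminaries

### 2.1 The LP relaxation

Write $x(A)=\sum_{v\in A}x_v$. The LP maximizes $\sum_v w_vx_v$ over $x\in[0,1]^V$ subject to $x(f)\le c_f$ for all $f\in E$. The hyperedges are listed explicitly in the input. Approximation guarantees refer to the expected weight of a solution that is always feasible. The letters $C,C'$ denote absolute constants that may change between statements.

### 2.2 Basic tools

A *$p$-sample* of a set contains each element independently with probability $p$. Besides Chernoff's bounds, we use three standard facts.

- *Systematic sampling.* Given $x\in[0,1]^V$, one can sample a set with marginals $x$ and size at most $\lceil x(V)\rceil$.
- *Azuma–Hoeffding.* A sum of $s$ martingale differences, each conditionally confined to an interval of length $2$, exceeds $u$ with probability at most $e^{-u^2/(2s)}$.
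- *Pajor's lemma* [Paj85]. A finite family $\mathcal F$ shatters at least $|\mathcal F|$ sets. Here $B$ is *shattered* if every subset of $B$ has the form $B\cap g$ with $g\in\mathcal F$.

## 3 One level of growth controls all later levels

Fix $t$, and abbreviate $\gamma_r=\gamma_r(t)$. For a family $\mathcal L$ of $r$-sets and an $(r-1)$-set $A$, let $\deg A$ be the number of members that contain $A$. We start with a variant of the inequality of [CY23].

**Lemma 3.1.** *Choose $g\in\mathcal L$ uniformly, choose $v\in g$ uniformly, and let $Z=\deg(g-v)$. Then*
$$\mathbf E\ln\max(Z,r/e)\le\tfrac1r\ln(r!\,|\mathcal L|).$$

*Proof.* Let $(v_1,\dots,v_r)$ be a uniformly random ordering of $g$. Let $P_j$ be the conditional distribution of $v_j$ given $v_1,\dots,v_{j-1}$. Let $\Gamma_j$ be the set of vertices that complete $g-v_j$ to a member of $\mathcal L$. Its size is distributed as $Z$.

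Given all $v_i$ with $i\ne j$, both $P_j$ and $\Gamma_j$ are fixed, and $v_j$ is uniform on $\Gamma_j$. Hence $\mathbf E[|\Gamma_j|P_j(v_j)]=\mathbf E[P_j(\Gamma_j)]$. By symmetry, $\mathbf E[P_j(v_j)]=\mathbf E[P_j(v_i)]$ for $i>j$. None of $v_{j+1},\dots,v_r$ lies in $\Gamma_j$, so
$$\mathbf E\bigl[(|\Gamma_j|+r-j)P_j(v_j)\bigr]\le1.$$
Jensen's inequality gives $\mathbf E\ln(Z+r-j)\le-\mathbf E\ln P_j(v_j)$. Now sum over $j$, using $\prod_jP_j(v_j)=1/(r!|\mathcal L|)$ and
$$\prod_{j=1}^r(Z+r-j)\ge\max(Z^r,r!)\ge\max(Z,r/e)^r.\qquad∎$$

Put $D_r=((r+1)!\,\gamma_r)^{1/r}$.

**Lemma 3.2.** *If $r\ge2$ and $D_r\ge r$, then*
$$\ln D_r\le\ln D_{r-1}+\frac1{r(r-1)}+\frac{10}r\Bigl(\frac r{D_r}\Bigr)^{1/4}.$$

*Proof.* Write $D=D_r$. Let $X$ attain $\gamma_r$, and let $\mathcal F$ be its family of traces of size $r+1$. Every nonempty $W\subseteq X$ contains at most $\gamma_r|W|$ members of $\mathcal F$, so some vertex of $W$ lies in at most $(r+1)\gamma_r$ of them. We can therefore order $X$ so that each $v$ is the last vertex of at most $(r+1)\gamma_r$ members. Delete $v$ from those members to get a family $\mathcal L_v$ of $r$-sets. Then $r!|\mathcal L_v|\le D^r$.

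Set $a=\sqrt{rD}$ and $Q=D+a\ln(e^2D/r)$. For $y\ge r/e$ we have
$$(y+a)\bigl(1+\ln(D/y)\bigr)\le Q,$$
because $y(1+\ln(D/y))\le D$. For a nonempty $\mathcal L_v$, take $y=\max(Z,r/e)$. Lemma 3.1 then gives $\mathbf E[1/(Z+a)]\ge1/Q$. Equivalently, with degrees measured in $\mathcal L_v$,
$$\sum_{A}\frac{\deg A}{\deg A+a}\ge\frac{r|\mathcal L_v|}Q. \tag{2}$$

Let $R$ be a $p$-sample of $X$ with $p=e^{-1/a}$. The $r$-set $A+v$ is a trace on $R$ if it lies in $R$ and one of its $\deg A$ completing vertices does not. The probability of this is
$$p^r\bigl(1-e^{-(\deg A)/a}\bigr)\ge p^r\frac{\deg A}{\deg A+a}.$$
The sets $A+v$ with $\deg A>0$ are distinct, since $v$ is the last vertex. Summing (2) over $v$ gives
$$p^r\,r\gamma_r|X|/Q\le\mathbf E N_r(R)\le\gamma_{r-1}\,p|X|.$$
Consequently $D^r\le(1+1/r)\,e^{r/a}\,Q\,D_{r-1}^{r-1}$. With $z=r/D\le1$, we have $r/a=\sqrt z$ and $Q/D=1+\sqrt z\,(2+\ln(1/z))$. Thus
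$$(r-1)\ln(D/D_{r-1})\le\tfrac1r+\sqrt z\,\bigl(3+\ln(1/z)\bigr)\le\tfrac1r+5z^{1/4}.\qquad∎$$

**Theorem 3.3.** *If $\lambda\ge\lambda_k(t)$, then $\gamma_r(t)\le\bigl(C(1+\lambda/r)\bigr)^r$ for every $r\ge k$.*

*Proof.* Let $T_r=20^4(\lambda+r)$ and $b_r=\max(0,\ln(D_r/T_r))$. Since $(k+1)!\le(2k)^k$, we have $D_k\le2\lambda$, so $b_k=0$.

Suppose $r>k$ and $b_r>0$. Lemma 3.2 and $\ln(T_r/T_{r-1})\ge1/(\lambda+r)$ give
$$b_r\le b_{r-1}+\frac1{r(r-1)}+\frac1{2r}\Bigl(\frac r{\lambda+r}\Bigr)^{1/4}-\frac1{\lambda+r}.$$
For $r\ge\lambda$, the last two terms have non-positive sum. For $r<\lambda$, they contribute at most $\frac12\lambda^{-1/4}r^{-3/4}$, and these contributions total at most $2$. Hence $b_r\le3$ for all $r\ge k$. Finally, $\gamma_r\le(eD_r/r)^r$. ∎

The next lemma gives polynomial growth for large traces, even on sets with more than $t$ vertices.

**Lemma 3.4.** *Let $\lambda\ge\lambda_k(t)$ be an integer, let $d=4\lambda$, and assume $t\ge4d$. If $\sigma\ge1$, $|X|\le\sigma t$ and $J\ge d$, then at most $|X|(C\sigma J/d)^d$ traces on $X$ have size in $[d,J]$.*

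*Proof.* A shattered $d$-set would give
$$(\lambda/k)^k\ge\gamma_k\ge\frac1{k+1}\binom{d-1}k\ge\Bigl(\frac{d-1}{2k}\Bigr)^k,$$
which is false. So all shattered sets have size less than $d$.

Let $\mathcal F$ be the family to be counted, and let $\mathcal B$ consist of the $d$-subsets of its members. Every set shattered by $\mathcal F$ lies in a member of $\mathcal B$. Pajor's lemma gives $|\mathcal F|\le2^d|\mathcal B|$.

Take a $p$-sample $R$ of $X$ with $p=d/(4\sigma J)$. For $B\in\mathcal B$, fix $g\in\mathcal F$ containing $B$. Then $R\cap g=B$ with probability at least $p^d(1-p)^J\ge p^de^{-d}$. Given this event, $\mathbf E|R|\le d+t/4\le t/2$, so $|R|\le t$ with conditional probability at least $1/2$. Therefore
$$\tfrac12p^de^{-d}|\mathcal B|\le\gamma_{d-1}|X|.$$
Theorem 3.3 gives $\gamma_{d-1}\le C^d$, which finishes the proof. ∎

## 4 Approximate packing for hypergraphs

### 4.1 Small capacities

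For small capacities we use the selection and alteration scheme of [EHR17]. Theorem 3.3 replaces their growth hypothesis.

**Lemma 4.1.** *Let $x$ be LP-feasible, let $\mathcal E=x(V)$, and let $\lambda\ge\lambda_k(\mathcal E)$ for some $k\le\nu$. In polynomial time one can sample a feasible $Y$ with $\Pr[v\in Y]=\Omega\bigl(x_v/(1+\lambda/\nu)\bigr)$ for all $v$.*

*Proof.* Discard the vertices with $x_v=0$. If $\mathcal E<16\lambda$, apply systematic sampling to $\min(1,\nu/\mathcal E)\,x$. This selects at most $\nu$ vertices and proves the claim.

Otherwise let $\Delta=K(1+\lambda/\nu)$ for a large constant $K$. Let $S$ contain each $v$ independently with probability $x_v/\Delta$. For $v\in W\subseteq V$, let $\rho(v,W)$ be the probability that some $f\ni v$ contains at least $c_f$ vertices of $S\cap(W-v)$. We claim that every nonempty $W$ has a vertex with $\rho(v,W)\le1/4$.

An *$r$-conflict* is an $(r+1)$-subset $h$ of $W$ lying in a hyperedge $f$ of capacity $r$. Write $x^h=\prod_{u\in h}x_u$, and suppose $\nu\le r\le\mathcal E/8$. Let $R$ contain each $u\in W$ independently with probability $x_u/4$. Since $x(f)\le r$, we have $R\cap f=h$ with probability at least $4^{-r-1}e^{-r}x^h$. Given this event, $\mathbf E|R|\le r+1+\mathcal E/4\le\mathcal E/2$, so $|R|\le\mathcal E$ with conditional probability at least $1/2$. Counting traces of size $r+1$ on $R$ yields
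$$\sum_{r\text{-conflicts }h}x^h\le2(4e)^r\gamma_r(\mathcal E)\,x(W).$$

Capacities above $\mathcal E/8$ matter only when $|S|>\mathcal E/8$, which has probability at most $8/\Delta$. Hence, by Theorem 3.3,
$$\sum_{v\in W}x_v\,\rho(v,W)\le x(W)\Bigl(\frac8\Delta+\sum_{r\ge\nu}2(r+1)\Bigl(\frac{4e}\Delta\Bigr)^r\gamma_r(\mathcal E)\Bigr)\le\frac{x(W)}4.$$
This proves the claim.

Starting from $W=V$, estimate each $\rho(v,W)$ by sampling. Put a vertex with the smallest estimate last among $W$, remove it, and repeat. With $O(\log|V|)$ samples per estimate, all errors are at most $1/16$ with probability at least $9/10$. In that case every removed vertex has $\rho\le3/8$.

Now draw a fresh $S$. Keep $v\in S$ unless some $f\ni v$ contains $c_f$ earlier vertices of $S$. The result is feasible, and it contains $v$ with probability at least $x_v/(2\Delta)$. ∎

### 4.2 Large capacities

The basic step starts with one unit on every vertex of a set $U$. It tries to replace each unit by zero or two units, and it may postpone a vertex by leaving its unit in place.

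Until Theorem 4.5, let $t,\lambda,d$ be as in Lemma 3.4. Suppose $|U|\le2^\iota t$ for an integer $\iota\ge0$. Put $\mu=(\iota+1)d$, and fix $\varepsilon\in(0,1]$.

#### 4.2.1 The algorithm

**The ordering.** Let $K$ be a large integer constant. For integers $a,b\ge0$, define
$$m_a=2^a\mu/\varepsilon^2,\qquad\delta_{a,b}=m_a/2^b,\qquad h_{a,b}=K\mu(a+b+1).$$
The pair $(a,b)$ is *relevant* if $b\ge1$ and $\delta_{a,b}\ge20h_{a,b}$. For each $a$, the relevant values of $b$ form an initial segment of the positive integers.

The *link* of $v$ in $W\subseteq U$ is $\{(f\cap W)-v: v\in f\in E\}$. The distance between two sets is the size of their symmetric difference. Build a *net* $\mathcal N_{a,b}$ greedily. Start with $\{\emptyset\}$, and keep adding members of the link that have size at most $m_a$ and distance more than $\delta_{a,b}$ from all sets chosen so far. In particular, $\mathcal N_{a,0}=\{\emptyset\}$.

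Call $v$ *good in $W$* if $|\mathcal N_{a,b}|\le2^{h_{a,b}}$ for all relevant pairs. This can be tested in polynomial time, since the condition is automatic when $2^{h_{a,b}}>|E|$. Lemma 4.3 below shows that a good vertex always exists. Starting from $W=U$, put a good vertex last among $W$, remove it, and repeat.

**The rounding.** Let $\tau=K'\mu/\varepsilon$, where $K'$ is a constant that is large compared with $K$. We assign values $y_v\in\{0,1,2\}$ in the chosen order. Call $v$ *blocked* if some $f\ni v$ satisfies
$$\sum_{u\in f\cap U,\ u\text{ before }v}(y_u-1)>\tau.$$
With probability $\varepsilon$, set $y_v=0$. With the remaining probability, set $y_v=1$ if $v$ is blocked, and choose $y_v\in\{0,2\}$ uniformly if it is not.

#### 4.2.2 Analysis

**Lemma 4.2.** *For every $v\in U$ we have $\mathbf E y_v=1-\varepsilon$ and $\Pr[y_v=1]\le1/4$. Every hyperedge $f$ always satisfies $y(f\cap U)\le|f\cap U|+\tau+1$.*

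*Proof.* The last vertex of $f\cap U$ that receives value $2$ is not blocked, which proves the final assertion. Whether or not $u$ is blocked, the conditional expectation of $y_u$ is $1-\varepsilon$. Thus the variables $M_u=y_u-1+\varepsilon$ are martingale differences.

It remains to bound the probability that $v$ is blocked. Let $W$ consist of $v$ and its predecessors, so $v$ is good in $W$. The vertex $v$ is blocked exactly when some member $g$ of its link has $M(g)>\varepsilon|g|+\tau$.

Fix a relevant pair $(a,b)$, and abbreviate $\delta=\delta_{a,b}$ and $h=h_{a,b}$. There are at most $4^h$ pairs $(A,A')\in\mathcal N_{a,b}\times\mathcal N_{a,b-1}$ at distance at most $3\delta$. For each of them, Azuma–Hoeffding gives
$$\Pr\bigl[M(A)-M(A')>\sqrt{18\delta h}\bigr]\le e^{-3h}.$$
With probability at least $1-\sum_{a,b}e^{-h_{a,b}}\ge3/4$, none of these events occurs for any relevant pair. Assume that this is the case.

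Let $g$ belong to the link, and let $a$ be minimal with $|g|\le m_a$. Let $B\ge1$ be the first index for which $(a,B)$ is not relevant. For $0\le b<B$, choose $A_b\in\mathcal N_{a,b}$ within distance $\delta_{a,b}$ of $g$. Then $A_0=\emptyset$, and $A_b$ is within distance $3\delta_{a,b}$ of $A_{b-1}$. Since $|M_u|\le2$,
$$M(g)-M(A_{B-1})\le4\delta_{a,B}\le4\sqrt{20\,\delta_{a,B}h_{a,B}}.$$
Telescoping gives
$$M(g)=O\Bigl(\sum_{b\ge1}\sqrt{\delta_{a,b}h_{a,b}}\Bigr)=O\Bigl(\frac\mu\varepsilon\sqrt{K2^a(a+1)}\Bigr).$$
If $a\ge1$, then $\varepsilon|g|\ge2^{a-1}\mu/\varepsilon$. So for every $a\ge0$ we have $M(g)\le\varepsilon|g|+K'\mu/\varepsilon$, and $v$ is not blocked. ∎

#### 4.2.3 A good vertex always exists

**Lemma 4.3.** *If $K$ is a sufficiently large absolute constant, every nonempty $W\subseteq U$ contains a good vertex.*

*Proof.* Fix a relevant pair $(a,b)$ with parameters $\delta,h$. Let $\beta$ be the fraction of vertices of $W$ whose net has more than $2^h$ members. For each such vertex $v$, fix $2^h$ nonempty members of its net. Their sizes lie in $(\delta,2^b\delta]$, and their pairwise distances exceed $\delta$.

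Take a $p$-sample $R$ of $W$ with $p=20h/\delta\le1$. Two of the fixed sets have the same intersection with $R$ with probability at most $e^{-20h}$. By Chernoff's bounds, a fixed set meets $R$ in between $10h$ and $40h2^b$ vertices, except with probability at most $2e^{-5h/2}$. These events are independent of whether $v\in R$.

By the union bound, with probability at least $p/2$ the vertex $v$ belongs to $2^h$ distinct traces on $R$ with sizes in $[d,J]$, where $J=41h2^b$. Count incidences between vertices and such traces, and apply Lemma 3.4 to $R$:
$$\beta|W|\cdot\frac p2\cdot2^h\le J\cdot p|W|\cdot(C2^\iota J/d)^d.$$

Put $s=h/d=K(\iota+1)(a+b+1)$. Then $2^\iota4^b\le4^{s/K}$ and $2J\le(164s2^b)^d$. For large $K$ it follows that
$$\beta\le\bigl(C's^2\,4^{s/K}\,2^{-s}\bigr)^d\le2^{-s/2}\le2^{-K(a+b+1)/2}.$$
The sum of these bounds over all relevant pairs is less than $1$. ∎

#### 4.2.4 Iterating the basic step

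Few vertices are postponed, so we can afford to discard them at a higher rate in the next round. This makes the errors of successive rounds decrease geometrically.

**Lemma 4.4.** *In polynomial time one can sample $y\in\{0,2\}^U$ such that $\mathbf E y_v\ge1-2\varepsilon$ for all $v$, and always $y(f\cap U)\le|f\cap U|+O(\mu/\varepsilon)$ for all $f$.*

*Proof.* Let $U_0=U$. In round $j\ge0$, apply Lemma 4.2 to $U_j$ with parameter $2^j\varepsilon$, and let $U_{j+1}$ be the set of vertices left at value $1$. As soon as $2^j\varepsilon\ge1$, set all remaining values to $0$ instead.

We have $\Pr[v\in U_j]\le4^{-j}$. So the expected loss at $v$ is at most $\sum_j4^{-j}2^j\varepsilon=2\varepsilon$. The load of a hyperedge increases by at most $\sum_jO(\mu/(2^j\varepsilon))=O(\mu/\varepsilon)$. ∎

**Theorem 4.5.** *There is an absolute constant $C_1$ with the following property. Let $x\in[0,1]^V$ and $\varepsilon\in(0,1]$ be rational. Let $\lambda$ be an integer with $\lambda\ge\lambda_k(x(V))$ for some $k\ge1$. In polynomial time one can sample $Y\subseteq V$ such that*
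$$\Pr[v\in Y]\ge(1-\varepsilon)x_v\quad\text{for all }v,\qquad |f\cap Y|\le x(f)+C_1\lambda/\varepsilon\quad\text{always, for all }f.$$

*Proof.* Put $t=x(V)$. Add $V$ as a hyperedge. This raises $\gamma_k$ by at most $1$, so the hypothesis still holds after we double $\lambda$. Let $A\ge16$ be a large constant. If $t\le A\lambda/\varepsilon$, systematic sampling suffices. Assume otherwise, so that Lemma 3.4 applies.

Choose $L$ with $2^{-L}\le\frac\varepsilon2\min\{x_v:x_v>0\}$. Round $x$ down to a vector $x^{(L)}$ of multiples of $2^{-L}$. For $i=L,\dots,1$, let $U$ consist of the vertices where $x^{(i)}$ is an odd multiple of $2^{-i}$. Apply Lemma 4.4 to $U$ with $\varepsilon_i=\varepsilon/(8i^2)$, and set
$$x^{(i-1)}_v=x^{(i)}_v+2^{-i}(y_v-1)\qquad(v\in U).$$
The other coordinates are unchanged. The new coordinates are multiples of $2^{-(i-1)}$ in $[0,1]$, so $x^{(0)}$ is the indicator vector of a set $Y$.

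As long as $x^{(i)}(V)\le2t$, we have $|U|\le2^{i+1}t$ and may take $\iota=i+1$. The total increase in the load of any hyperedge is then at most
$$\sum_{i\ge1}2^{-i}\,O\bigl((i+2)\lambda/\varepsilon_i\bigr)\le A\lambda/\varepsilon,$$
if $A$ is large enough. Applied to the hyperedge $V$, this bound shows inductively that $x^{(i)}(V)\le2t$ throughout.

Finally, $\mathbf E[x_v^{(i-1)}\mid x^{(i)}]\ge(1-2\varepsilon_i)x_v^{(i)}$. We have $\sum_i2\varepsilon_i\le\varepsilon/2$, and the initial rounding loses at most another $\varepsilon/2$ fraction. ∎

### 4.3 The result

**Theorem 4.6.** *Given any instance of HGraphPacking, one can compute in randomized polynomial time a feasible solution of expected weight at least*
$$\frac{\mathrm{opt}_{\mathrm{LP}}}{1+O\bigl(\sqrt{\lambda/\nu}+\lambda/\nu\bigr)},\qquad\text{where }\lambda=\min_{1\le k\le\nu}\lambda_k(\mathcal E).$$

*Proof.* Let $x$ be the optimal LP solution, and round $\lambda$ up to an integer. If $\nu<16C_1\lambda$, use Lemma 4.1.

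Otherwise choose a rational $\varepsilon$ between $\sqrt{C_1\lambda/\nu}$ and twice that value. Apply Theorem 4.5 to $(1-\varepsilon)x$. The output is feasible, because
$$|f\cap Y|\le(1-\varepsilon)c_f+\varepsilon\nu\le c_f.$$
Each vertex is chosen with probability at least $(1-\varepsilon)^2x_v$.

The algorithm need not know $\lambda$. It tries the values $1,\dots,|V|$, abandons any run that finds no good vertex, and returns the best feasible output. It also tries systematic sampling of $\min(1,\nu/\mathcal E)\,x$, which covers the case $\lambda>|V|$. ∎

**Corollary 4.7.** *Assume (1), and put $\gamma=\max(2,\gamma(\mathcal E))$. The ratio is $O(\gamma^{1/\nu})$ for $\nu<\log_2\gamma$, and $1+O\bigl(\sqrt{(\log\gamma)/\nu}\bigr)$ for $\nu\ge\log_2\gamma$.*

*Proof.* We have $\lambda_k(\mathcal E)=O(k\gamma^{1/k})$. Take $k=\min(\nu,\lceil\log_2\gamma\rceil)$. ∎

## 5 Applications

### 5.1 Regions with low union complexity

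As shown in [EHR17] by the Clarkson–Shor technique, (1) holds with $\gamma=O(1)$ for packing pseudo-disks, fat triangles of similar size, or halfspaces in $\mathbb R^3$. The same is true for packing points into disks. For $n$ arbitrary fat triangles, (1) holds with $\gamma=O(\log^*n)$.

**Corollary 5.1.** *The first four problems admit a $\bigl(1+O(1/\sqrt\nu)\bigr)$-approximation, with arbitrary weights and non-uniform capacities. For arbitrary fat triangles and $\nu\ge\log\log^*n$, the ratio is $1+O\bigl(\sqrt{(\log\log^*n)/\nu}\bigr)$.*

**Corollary 5.2.** *PackRegions has a randomized PTAS for unweighted pseudo-disks when all points have the same capacity, even if that capacity is part of the input.*

*Proof.* If $\nu\ge C/\varepsilon^2$, use Corollary 5.1. Otherwise use the PTAS of [BGRR18] for unweighted pseudo-disks with capacities bounded by a constant. ∎

### 5.2 Packing points into rectangles

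For this problem, [EHR17] gives an $O(\log\mathcal E)$-approximation when $\nu\ge2$.

**Corollary 5.3.** *For $n$ weighted points and axis-parallel rectangles with $\nu\ge C\log\log n$, there is a $\bigl(1+O(\sqrt{(\log\log n)/\nu})\bigr)$-approximation.*

*Proof.* We use the decomposition of [EHR17]. Perturb the points to have distinct coordinates, and split them recursively by median horizontal lines. Cut each rectangle containing at least two points along the first line that it meets. Each of the two pieces lies in a slab of the hierarchy and has a side on the boundary of that slab.

On $m$ points, rectangles with a side on a fixed line have $O(k^2m)$ traces of size $k+1$ [EHR17]. Every point lies in $O(\log n)$ slabs. So the hypergraph of pieces has $\gamma_k=O(k^2\log n)$, and $k=\lceil\log\log n\rceil$ gives $\lambda=O(\log\log n)$.

Apply Theorem 4.5 to this hypergraph and the vector $(1-\varepsilon)x$, with $\varepsilon=\Theta(\sqrt{\lambda/\nu})$. Each original rectangle incurs an error of at most $2C_1\lambda/\varepsilon\le\varepsilon\nu$. ∎

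## 6 Hardness of approximation

In this section, $\gamma_k$ and $\lambda_k$ are taken with $t=\infty$, which only strengthens the lower bounds.

### 6.1 A tree construction

**Lemma 6.1.** *Let $Z_1,\dots,Z_s$ be an adapted sequence with $|Z_i|\le2$. Suppose that $\mathbf E[Z_i\mid\text{past}]\le0$ and $\mathbf E[Z_i^2\mid\text{past}]\ge\beta>0$. Then $\mathbf E|\sum_iZ_i|\ge c_\beta\sqrt s$, where $c_\beta>0$ depends only on $\beta$.*

*Proof.* Put $H=\sum_iZ_i$, $a_i=-\mathbf E[Z_i\mid\text{past}]\in[0,2]$, and $A=\sum_ia_i$. Then $M=H+A$ is a martingale sum. Since $\mathbf EA=-\mathbf EH\le\mathbf E|H|$, we have $\mathbf E|M|\le2\mathbf E|H|$.

If $\mathbf EA\ge\beta s/4$, we are done. Otherwise $\mathbf EM^2\ge\beta s-2\mathbf EA\ge\beta s/2$. Azuma–Hoeffding gives $\mathbf EM^4=O(s^2)$. By Hölder's inequality, $\mathbf E|M|\ge(\mathbf EM^2)^{3/2}/(\mathbf EM^4)^{1/2}=\Omega_\beta(\sqrt s)$. ∎

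An instance $Q$ of *bounded three-dimensional matching* consists of three disjoint sets of $q$ elements and a family of triples, each with one element from each set. Every element lies in at most three triples. Call $Q$ *$\eta$-deficient* if every matching has at most $(1-\eta)q$ triples. Petrank [Pet94] proved that, for some $\eta>0$, it is NP-hard to distinguish instances with a perfect matching from $\eta$-deficient ones.

Fix integers $1\le\ell\le\nu$. By taking disjoint copies of $Q$, assume $q\ge\nu$. Put $s=\lceil\nu/\ell\rceil$ and $T=2\ell s$. Take a complete $3q$-ary tree with internal nodes on levels $1,\dots,T$, and label the edges leaving each node by the $3q$ elements. Each internal node holds its own copy of the triples. These copies are the vertices of our instance, and those on level $i$ have weight $(3q)^{1-i}$.

A root-to-leaf path determines sets $A_1,\dots,A_T$. The set $A_i$ consists of the triples at the level-$i$ node that contain the label of the outgoing edge. Divide this sequence into $2\ell$ *segments* of $s$ consecutive sets. There are two kinds of hyperedges:

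1. the set of vertices at one node, with capacity $q$;
2. the union of any $\ell$ segments of one path, with capacity $\ell s$.

All capacities are at least $\nu$. For fixed $\nu$, the instance has polynomial size.

**Lemma 6.2.**
*(A) For every $k$ we have $\gamma_k\le(22\ell/j)^j$, where $j=\min(k,\ell)$.*

*(B) A perfect matching of $Q$ gives a solution of value $qT$. A fractional perfect matching gives an LP solution of that value.*

*(C) If $Q$ is $\eta$-deficient, every solution has value at most $qT\bigl(1-\Omega_\eta(\sqrt{\ell/\nu})\bigr)$.*

*Proof.* (A) Hyperedges of the first kind are disjoint, so they give at most $|X|$ nonempty traces on $X$. Charge a trace of the second kind, of size $k+1$, to a deepest vertex $v$ in it. The path down to $v$ is determined, and there are three choices for the set $A_i$ containing $v$. The trace is then determined by the earlier segments that it meets, and there are at most $j$ of these. Thus
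$$\gamma_k\le1+3\sum_{i\le j}\binom{2\ell}i\le4(2e\ell/j)^j\le(22\ell/j)^j.$$

(B) Use the matching at every node.

(C) First consider any set of triples of $Q$, and suppose that $u$ elements are not covered exactly once. Delete the triples that contain a multiply covered element. This deletes at most $3u$ triples and leaves a matching that misses at most $10u$ elements. Hence $u/(3q)\ge\eta/10$.

Now let $Y$ be feasible. Follow a uniformly random path, and put $Z_i=|Y\cap A_i|-1$. Every triple has three elements, so $w(Y)=q\bigl(T+\mathbf E\sum_iZ_i\bigr)$. The constraints of the first kind give $\mathbf E[Z_i\mid\text{past}]\le0$. The preceding paragraph gives $\mathbf E[Z_i^2\mid\text{past}]\ge\eta/10$.

Let $H_1,\dots,H_{2\ell}$ be the sums of the $Z_i$ over the segments. By feasibility, the $\ell$ largest of these numbers have non-positive sum. So their negative parts add up to at least the sum $P$ of all positive parts. The negative parts of the $\ell$ smallest numbers add up to at least as much. The total negative part is therefore at least $2P$, which gives
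$$\sum_lH_l\le-\tfrac13\sum_l|H_l|.$$
By Lemma 6.1, $\mathbf E\sum_iZ_i\le-\Omega_\eta(\ell\sqrt s)=-\Omega_\eta(T/\sqrt s)$. Finally, $s\le2\nu/\ell$. ∎

### 6.2 The integrality gap

**Theorem 6.3.** *Let $10^4\le\varphi_1\le\varphi_2\le\cdots$, let $\nu\ge1$ be an integer, and put $\lambda=\min_{k\le\nu}k\varphi_k^{1/k}$. Consider all instances with capacities at least $\nu$ and with $\gamma_k\le\varphi_k$ for every $k$. Their worst integrality gap is*
$$1+\Theta\bigl(\sqrt{\lambda/\nu}+\lambda/\nu\bigr),$$
*with absolute implied constants.*

*Proof.* The upper bound is Theorem 4.6. For the lower bound, note that $\lambda\ge e\ln\varphi_1\ge22$, and that $\varphi_k\ge(\lambda/j)^j$ whenever $j\le\min(k,\nu)$.

Suppose $\lambda<24\nu$. The triples $000,011,101,110$ form an instance with $q=2$. It is $\frac12$-deficient, and giving every triple value $\frac12$ is a fractional perfect matching. Apply Lemma 6.2 to disjoint copies of it, with $\ell=\lfloor\min(\nu,\lambda/22)\rfloor$. The resulting instance belongs to the class and has gap $1+\Omega(\sqrt{\lambda/\nu})$.

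Suppose $\lambda\ge24\nu$. Take all $(\nu+1)$-subsets of $n=\lfloor\lambda/3\rfloor$ unit-weight vertices, with capacity $\nu$. Here $\gamma_k\le\binom nk\le(\lambda/k)^k$ for $k\le\nu$, and $\gamma_k=0$ for $k>\nu$. The LP value is at least $n/2$ and the optimum is $\nu$. So the gap is at least $\lambda/(8\nu)\ge3$. ∎

The dependence on $\nu$ is already tight in the plane.

**Theorem 6.4.** *For packing weighted points into disks, the worst integrality gap is $1+\Theta(1/\sqrt\nu)$.*

*Proof.* For any rooted tree, the hypergraph of sibling sets and root-to-leaf paths can be realized by points and disks [PTT07]. Take the complete $2\nu$-ary tree of depth $2\nu$, with all capacities $\nu$. Give the root weight $0$, and give the vertices at depth $i\ge1$ weight $(2\nu)^{-i}$. Assigning $\frac12$ to every non-root vertex is an LP solution of value $\nu$.

For a feasible $Y$ and a random path $v_1,\dots,v_{2\nu}$ below the root, put $Z_i=\mathbf 1[v_i\in Y]-\frac12$. Lemma 6.1 applies, and $\sum_iZ_i\le0$ on every path. Hence $w(Y)=\nu-\mathbf E|\sum_iZ_i|\le\nu-\Omega(\sqrt\nu)$. The upper bound is Corollary 5.1. ∎

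### 6.3 Lower bounds for all efficient algorithms

We use the following theorem of Bhangale and Khot [BK22]. For every sufficiently large constant $D$, independent set in graphs of maximum degree $D$ cannot be approximated within $c_0D/\log^2D$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Here $c_0>0$ is an absolute constant.

**Theorem 6.5.** *There are constants $c,\Delta_0>0$ with the following property. Fix integers $\nu\ge1$ and $\lambda\ge22$. Consider instances with capacities at least $\nu$ and $\min_{k\le\nu}\lambda_k\le\lambda$.*

*(A) It is NP-hard to approximate the optimum within $1+c\min(1,\sqrt{\lambda/\nu})$.*

*(B) If $\Delta=\lambda/\nu\ge\Delta_0$, there is no polynomial-time $\bigl(c\Delta/\log^{2/\nu}\Delta\bigr)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* (A) Combine Petrank's theorem with Lemma 6.2, taking $\ell=\lfloor\min(\nu,\lambda/22)\rfloor$.

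(B) Let $H$ be a graph of maximum degree $D$ and independence number $\alpha$. We may assume that $\alpha$ is known, by trying all values. Assign the vertices of $H$ independently and uniformly to $\alpha$ groups. A fixed maximum independent set misses at most $\alpha/e$ groups in expectation. With probability at least $1-2/e$, there is therefore an independent set $I$ of size at least $\alpha/2$ with at most one vertex per group.

Let $\rho\ge2$ be an integer, and put $M=\nu\rho$. The new instance has unit-weight vertices $V(H)\times[M]$. For each group $g$ it has the following hyperedges, all of capacity $\nu$:

1. $g\times J$, for $J\subseteq[M]$ with $|J|=\nu$;
2. $(g\times J)\cup\{(v,i),(u,i)\}$, for $v\in g$, $uv\in E(H)$, $|J|=\nu-1$ and $i\notin J$.

The set $I\times[M]$ is feasible, so the optimum is at least $M\alpha/2$.

Conversely, let $Y$ be feasible. Call a group $g$ *heavy* if $Y$ meets $g\times\{i\}$ for at least $\nu$ values of $i$. By the first kind of constraint, each other group contributes at most $\nu$ vertices to $Y$. By the second kind, for each $i$, the vertices $v$ of heavy groups with $(v,i)\in Y$ form an independent set of $H$. One of these $M$ sets has size at least $(|Y|-\nu\alpha)/M$. If $Y$ is a $(\rho/4)$-approximation, this size is at least $\alpha/\rho$. Repetition boosts the success probability.

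It remains to bound $\gamma_\nu$. We charge each nonempty trace to one of its vertices.

- A trace of the second kind that contains $(u,i)$ is charged to $(u,i)$. It is determined by the choice of $v$ and $J$.
- Failing that, a trace that contains $(v,i)$ is charged to $(v,i)$. It is determined by $J$.
- Every remaining trace is a trace of some $g\times J$ with $|J|\in\{\nu-1,\nu\}$. It is charged to any one of its vertices, and is determined by the other indices of $J$.

Therefore
$$\gamma_\nu\le(D+3)\binom M{\nu-1}\le\frac{8D}\rho(e\rho)^\nu.$$
Choose $D=\Theta(\rho\log^2\rho)$ so that $\rho$-approximating independent set is hard. Then $\lambda_\nu=O(\nu\rho\log^{2/\nu}\rho)$. Taking $\rho$ to be a small enough constant times $\Delta/\log^{2/\nu}\Delta$ ensures $\lambda_\nu\le\lambda$. ∎

## 7 Conclusions

Theorems 4.6 and 6.3 determine the excess of the integrality gap over $1$, up to an absolute constant factor, for all growth rates and minimum capacities. By Theorem 6.5, no efficient algorithm improves the order of this excess when $\lambda\ge22$ and $\nu\ge\log\log\lambda$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

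For smaller capacities, a factor of $\log^{2/\nu}(\lambda/\nu)$ still separates our algorithm from the hardness bound. This range includes weighted independent set in degenerate graphs, where semidefinite programming is known to beat the LP [Hal00]. Our bound for disks is an integrality gap, so it does not rule out a PTAS for weighted disks by other methods.
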